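\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\def\n{\noindent}
\def\L{{\bf L}}
\def\R{{\mathbb R}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\vsk{\vskip 1em}
\def\endproof{\hfill$\square$\goodbreak}
\def\bel{\begin{equation}\label}
\def\eeq{\end{equation}}

\begin{document}
\title{\bf Anomalous Dissipation in the Geodesic Approximation of the Camassa-Holm Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Camassa-Holm equation describes the geodesics of the right invariant $H^1$ metric on the diffeomorphisms of the line. Adding a small $H^2$ term to the metric produces a reversible Hamiltonian flow, whose solutions remain smooth and conserve energy. For every initial data $u_0\in H^1(\R)$, it is proved that these solutions converge globally in time as the added term vanishes. After wave breaking the limit is the dissipative solution, and not the conservative one. The missing energy is identified exactly. For Sobolev metrics of any integer order, the conservative solution is excluded as a limit for all smooth breaking data whose momentum changes sign finitely many times. The proofs are based on characteristics.
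\end{abstract}

\section{Introduction}

Consider the Camassa-Holm equation \cite{CH}
\bel{CH}u_t+uu_x+P_x~=~0,\qquad\qquad P~\doteq~{1\over2}e^{-|x|}*\Big(u^2+{u_x^2\over2}\Big),\eeq
with initial data
\bel{id}u(0,\cdot)~=~u_0~\in~H^1(\R).\eeq
The slope $u_x$ can tend to $-\infty$ in finite time, and the solution can then be continued in many ways. Two continuations stand out. The {\it conservative} solution \cite{BC1} gives back all the energy which concentrates at wave breaking. Bressan, Chen and Zhang \cite{BCZ} proved that it is the only solution for which $w=u_x^2$ satisfies
\bel{blaw}w_t+(uw)_x~=~2(u^2-P)u_x\,.\eeq
The {\it dissipative} solution \cite{BC2,XZ} discards all this energy. Uniqueness theorems for it were later obtained by Jamr\'oz \cite{J} and by Grunert \cite{G}.

These theorems show that each of two admissibility conditions leads to a single solution. They do not tell which condition will be obeyed when (\ref{CH}) arises as the limit of a model having no singularities. The available evidence suggests a simple rule. Viscosity selects the dissipative solution \cite{XZ,J}, while a regularization which conserves energy should select the conservative one. The second half of the rule is a theorem for the vanishing density limit of the two-component system \cite{GHR}. It is also supported by the study of a zero dispersion limit for the Hunter-Saxton equation in \cite{HZ}; see the discussion in \cite{BZZ}.

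This paper shows that the rule fails for the regularization which retains the geometric structure of (\ref{CH}). The equation (\ref{CH}) governs the geodesics of the right invariant $H^1$ metric on a group of diffeomorphisms \cite{Mi,CK}. Adding a small second order term to this metric, one obtains the geodesic equation
\bel{EP}m_t+um_x+2u_xm~=~0,\qquad\qquad m~=~(1-\partial_x^2)(1-\ve^2\partial_x^2)\,u\,.\eeq
For $\ve=0$ this reduces to (\ref{CH}). For $\ve>0$ it is known as the higher order, or fifth order, Camassa-Holm equation \cite{CK,CHK,LQ}. It is Hamiltonian, and invariant under $(t,u)\mapsto(-t,-u)$. Smooth solutions exist for all times and conserve the energy
\bel{En}E^\ve~\doteq~\int\Big(u^2+(1+\ve^2)u_x^2+\ve^2u_{xx}^2\Big)\,dx\,.\eeq
Our main result is that, for every $u_0\in H^1(\R)$, these smooth solutions converge to the {\it dissipative} solution as $\ve\to0$. An irreversible evolution which loses energy is thus the limit of reversible ones which lose none.

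Higher order metrics were used in \cite{MuM} to approximate smooth solutions of the Euler equations. For a fixed higher order metric, it was observed in \cite{MM,MZ} that colliding waves can capture each other and approach a singular profile in infinite time. We are not aware of an earlier result which identifies the limit of (\ref{EP}) beyond wave breaking.

The difficulty is that (\ref{EP}) has no dissipation from which compactness could be derived. Indeed, strong convergence in $H^1$ is false. Both $u_x^2$ and $\ve^2u_{xx}^2$ develop concentrations which persist for all later times, and both enter the pressure. It is therefore not even clear that the limit solves (\ref{CH}). The proof rests on two observations.
\begin{itemize}
\item Along characteristics, the quantities $v_\pm\doteq u_x\pm\ve u_{xx}$ satisfy
\bel{key}(\partial_t+u\partial_x)\,v_\pm(t,x)~=~-{1\over2}\int_0^\infty e^{-r}\,v_\pm^2(t,x\pm\ve r)\,dr+O(1),\eeq
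uniformly in $\ve$. Up to a bounded term, the slope can only decrease. In a conservative solution the slope returns from $-\infty$ through $+\infty$. Here it stays finite, and a strongly compressed region is never released.
\item The same identity controls the flux of energy across each single characteristic. This allows a relative energy estimate on an arbitrarily thin strip between two characteristics. Shrinking the strip to a Lebesgue point of $u_0'$, we recover the evolution of the slope in the limit, regardless of the singularities which form nearby.
\end{itemize}
As in \cite{BCZ}, we start with a function $u(t,x)$ and show that its values along suitable characteristics solve a system having a unique solution. In the present case no equation for the pressure is known in advance. It is deduced at the very end, from the behavior of the characteristics.

Section~2 contains the definitions and the three theorems. The estimates along characteristics are established in Section~3. The convergence theorem is proved in Section~4, and the missing energy is computed in Section~5. Section~6 deals with metrics of arbitrary order.

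\section{Basic definitions and results}

\n{\bf Definition 1.} {\it A solution of (\ref{CH})-(\ref{id}) is a continuous function $u:[0,\infty[\,\times\R\to\R$, with $\sup_t\|u(t)\|_{H^1}<\infty$, which satisfies (\ref{id}) and solves (\ref{CH}) in the sense of distributions.}
\vsk
By a {\it flow} of $u$ we mean a continuous map $y=y(t,\xi)$, nondecreasing and locally absolutely continuous in $\xi$, such that
\bel{flow}y_t(t,\xi)~=~U(t,\xi)~\doteq~u(t,y(t,\xi)),\qquad\qquad y(0,\xi)=\xi\,.\eeq
Set $f\doteq u^2-P$. Along a characteristic of a smooth solution, $V=u_x$ satisfies $V_t=-V^2/2+f$. This Riccati equation is linearized by writing $V=2a_t/a$, where
\bel{a}a_{tt}~=~{1\over2}f(t,y(t,\xi))\,a,\qquad a(0,\xi)=1,\qquad a_t(0,\xi)={1\over2}u_0'(\xi).\eeq
One then has $y_\xi=a^2$; compare \cite{L} for this square root variable. Call $\tau(\xi)\in\,]0,\infty]$ the first zero of $a(\cdot,\xi)$. Let $\chi(t,\xi)=1$ for $t<\tau(\xi)$, and $\chi(t,\xi)=0$ otherwise.
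\vsk
\n{\bf Definition 2.} {\it A solution is {\em dissipative} if it has a flow such that, for every $t\ge0$,}
\bel{dis}y_\xi(t,\xi)~=~a^2(t,\xi)\,\chi(t,\xi)\qquad\hbox{\it for a.e.~}\xi.\eeq

This is the construction of \cite{BC2}, in different variables. The conservative solution of \cite{BC1,BCZ} has instead a flow with $y_\xi=a^2$ at all times. A dissipative solution satisfies $u_x\le2/t+C$ by the Riccati equation, and $\|u(t)\|_{H^1}\le\|u_0\|_{H^1}$ by Section~5. According to \cite{J} only one solution has these two properties, so this is also the vanishing viscosity limit of \cite{XZ}. Our proofs do not use this last fact.

We record some consequences of (\ref{flow})--(\ref{dis}), valid for any bounded function $f$ in (\ref{a}). Put $g\doteq(1+(u_0')^2)^{1/2}$. On bounded time intervals,
\bel{ab}C^{-1}g^2~\le~a^2+a_t^2~\le~Cg^2.\eeq
The function $J\doteq a^2\chi$ has a locally Lipschitz time derivative, and differentiating (\ref{dis}) in time gives
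\bel{J}J_t~=~2aa_t\chi~=~U_\xi~=~u_x(t,y)\,J,\qquad\quad J_{tt}~=~(2a_t^2+fa^2)\chi~=~\Big({u_x^2\over2}+f\Big)(t,y)\,J.\eeq

Now let $0<\ve\le1$ and $H^\infty\doteq\bigcap_kH^k(\R)$. Suppose $A$ is a positive, elliptic differential operator with constant coefficients, of order at least four. Then the equation $m_t+um_x+2u_xm=0$, $m=Au$, has a unique global smooth solution for every initial data in $H^\infty$, and $\int um\,dx$ is conserved \cite{BEK}. We denote by $u^\ve$ the solution of (\ref{EP}) with data $u_0^\ve\in H^\infty$, and assume that
\bel{wp}\|u_0^\ve-u_0\|_{H^1}+\ve\|\partial_x^2u_0^\ve\|_{\L^2}~\to~0\qquad\hbox{as}~\ve\to0.\eeq
This only says that $u_0^\ve\rightharpoonup u_0$ and that the energies (\ref{En}) converge to $\|u_0\|_{H^1}^2$. For any $u_0\in H^1$, it holds if $u_0^\ve$ is a mollification at the scale $\sqrt\ve$.
\vsk
\n{\bf Theorem 1.} {\it Let $u_0\in H^1(\R)$ and assume (\ref{wp}). As $\ve\to0$, the solutions $u^\ve$ converge to the unique dissipative solution $u$ of (\ref{CH})-(\ref{id}), uniformly on bounded subsets of $[0,\infty[\,\times\R$.}
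\vsk
To describe the missing energy, let $\nu_{(t)}$ be the push-forward under $y(t,\cdot)$ of the measure $4a_t^2(\tau(\xi),\xi)\,d\xi$, restricted to the set $\{\tau\le t\}$.
\vsk
\n{\bf Theorem 2.} {\it In the setting of Theorem~1, the following holds.
\begin{itemize}
\item[(i)] For every $t\ge0$, the measure $\nu_{(t)}$ is singular and has mass $\|u_0\|^2_{H^1}-\|u(t)\|^2_{H^1}$. Moreover,
$$\big((u^\ve_x)^2+\ve^2(u^\ve_{xx})^2\big)(t,x)\,dx~\rightharpoonup~\mu_{(t)}~\doteq~u_x^2(t,x)\,dx+\nu_{(t)}\,.$$
\item[(ii)] The measures $\mu_{(t)}$ satisfy the balance law (\ref{blaw}).
\item[(iii)] The missing energy is divided equally between the two terms: $\ve^2(u^\ve_{xx})^2\,dx\,dt\rightharpoonup{1\over2}\nu_{(t)}\,dt$, and for $0\le t_1<t_2$,
\bel{equi}\lim_{\ve\to0}\int_{t_1}^{t_2}\!\!\int\ve^2(u_{xx}^\ve)^2\,dx\,dt~=~{1\over2}\int_{t_1}^{t_2}\Big(\|u_0\|^2_{H^1}-\|u(t)\|^2_{H^1}\Big)\,dt\,.\eeq
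\end{itemize}}

The local conservation of energy thus survives in the limit. This does not conflict with the uniqueness theorem in \cite{BCZ}, where the measure is absolutely continuous at almost every time. That is precisely the property which is lost.

Our last result shows that the phenomenon is not peculiar to second order metrics. Fix $k\ge2$ and consider
\bel{EPk}m_t+um_x+2u_xm~=~0,\qquad\qquad m~=~A_\ve u~\doteq~\sum_{j=0}^kc_j^\ve\,(-\partial_x^2)^ju\,,\eeq
where $c_j^\ve\ge0$, $c_k^\ve>0$, $c_0^\ve=1$, $c_1^\ve\to1$, and $c_j^\ve\to0$ for $j\ge2$, at arbitrary rates.
\vsk
\n{\bf Theorem 3.} {\it Let $u_0\in H^\infty$, and let $u^\ve$ solve (\ref{EPk}) with initial momentum $m_0\doteq u_0-u_0''$.
\begin{itemize}
\item[(i)] Assume that $m_0$ changes sign finitely many times, and that the conservative solution $u^c$ of (\ref{CH})-(\ref{id}) is not locally Lipschitz continuous. Then there is a time $t^*>0$ such that $u^\ve(t^*)$ does not converge to $u^c(t^*)$, even in the sense of distributions, along any sequence $\ve\to0$.
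\item[(ii)] If $m_0\ge0$ on $]-\infty,\xi_1]$ and $m_0\le0$ on $[\xi_1,\infty[\,$ for some $\xi_1$, then $u^\ve$ converges to the dissipative solution, uniformly on bounded sets.
\end{itemize}}

The sign pattern in (ii) is the basic one leading to wave breaking \cite{McK}. We do not know whether Theorem~1 holds for all $H^1$ data when $k\ge3$. The dispersive limit of \cite{HZ} is a different problem, which is not settled here.

\section{Preliminary lemmas}

In Lemmas 1--3, $u$ is the solution of (\ref{EP}), and we omit the superscript $\ve$. We fix $T>0$. Constants depend only on $T$ and on a bound for $E^\ve$. Terms $o(1)$ tend to zero with $\ve$, uniformly over all characteristics and all times in $[0,T]$. Define
$$v\doteq u_x,\qquad s\doteq\ve u_{xx},\qquad w\doteq v^2+s^2,\qquad D\doteq\partial_t+u\partial_x\,,$$
$$K(x)\doteq{1\over2\ve}e^{-|x|/\ve},\qquad R\doteq K*\Big(v^2+{s^2\over2}\Big),\qquad\Pi\doteq R-{v^2\over2}\,.$$
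Since convolution with $K$ inverts $1-\ve^2\partial_x^2$, we have
\bel{Rxx}\ve^2R_{xx}~=~\Pi-{w\over2}\,.\eeq
For $\ve>0$, the functions $P,f\in H^1$ are defined by
\bel{Pe}P-P_{xx}~=~{3\over2}v^2-R+K*\Big(u^2+{\ve^2v^2\over2}\Big),\qquad f~\doteq~K*\Big(u^2+{\ve^2v^2\over2}\Big)-P.\eeq

\n{\bf Lemma 1.} {\it One has
\bel{Duv}Du=-P_x,\qquad\quad Dv=-\Pi+f,\qquad\quad Ds=-\ve R_x+\ve f_x\,,\eeq
\bel{pos}\ve|R_x|~\le~\Pi\,.\eeq
Moreover, $\|P\|_{H^1}$, $\|f\|_{H^1}$, $\|f\|_{\L^\infty}$ and $\ve\|v\|^2_{\L^\infty}$ are bounded by a constant $C_0$ independent of $t,\ve$.}
\vsk
\n{\bf Proof.} {\bf 1.} Let $A=1-(1+\ve^2)\partial_x^2+\ve^2\partial_x^4$. By (\ref{EP}),
\begin{align*}
A(Du)~&=~A(uu_x)-um_x-2u_xm\\
&=~-2uu_x-(1+\ve^2)u_xu_{xx}+\ve^2(3u_xu_{xxxx}+10u_{xx}u_{xxx})\\
&=~-\partial_x\left[{3\over2}(1-\ve^2\partial_x^2)v^2-\Big(v^2+{s^2\over2}\Big)+u^2+{\ve^2v^2\over2}\right].
\end{align*}
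Inverting $A$ gives $Du=-P_x$. Hence $Dv=-v^2-P_{xx}=v^2/2-R+f$. The last equation in (\ref{Duv}) follows from $Ds=\ve(Dv)_x-vs$.

{\bf 2.} From the form of $K$, and from the identity $vs=\ve(v^2/2)_x$, we find
$$(R\pm\ve R_x)(x)=\int_0^\infty e^{-r}\Big(v^2+{s^2\over2}\Big)(x\pm\ve r)\,dr,\qquad{v^2(x)\over2}=\int_0^\infty e^{-r}\Big({v^2\over2}\mp vs\Big)(x\pm\ve r)\,dr.$$
Subtracting,
$$(\Pi\pm\ve R_x)(x)~=~{1\over2}\int_0^\infty e^{-r}(v\pm s)^2(x\pm\ve r)\,dr~\ge~0.$$
This proves (\ref{pos}) and explains (\ref{key}). The same convolution inequalities, applied to $u$ at the scale $1$, are classical in proofs of wave breaking \cite{CE,Br}. Here they are applied to $u_x$ at the scale $\ve$.

{\bf 3.} The energy bounds $u,v,s$ in $\L^2$, and
\bel{vinf}\ve\|v\|_{\L^\infty}^2~\le~2\|v\|_{\L^2}\|s\|_{\L^2}\,.\eeq
Hence $u^2+\ve^2v^2/2$ is bounded in $H^1$. Since $P-P_{xx}$ is bounded in $\L^1$, the functions $P$ and $f$ are bounded in $H^1$ as well.\endproof
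\vsk
From (\ref{Rxx}) and (\ref{Duv}) we obtain the balance laws
\bel{bv}v_t+(uv)_x~=~{v^2-s^2\over2}+f-(\ve^2R_x)_x\,,\eeq
\bel{bw}w_t+(uw)_x~=~2fv+2\ve sf_x-2(\ve^2vR_x)_x\,.\eeq
Notice that $\|\ve sf_x\|_{\L^1}\le C\ve$. The next lemma estimates the fluxes appearing in the last terms.
\vsk
\n{\bf Lemma 2.} {\it Along any characteristic $\dot x=u(t,x)$, with $v^+\doteq\max\{v,0\}$, one has}
\bel{fl1}\int_0^T\ve^2(1+v^+)|R_x|\,dt~=~o(1),\eeq
\bel{fl2}\int_0^T\ve^2(1+|v|)|R_x|\,dt~\le~o(1)+2\int e^{-|x-x(T)|/\ve}\,w(T,x)\,dx\,.\eeq

\n{\bf Proof.} Let $N\doteq1+\|v(0,\cdot)\|_{\L^\infty}+C_0T$. By (\ref{wp}) and (\ref{vinf}), $\ve N^2\to0$. Write $v(t)$ for $v(t,x(t))$. By Lemma~1 the map $t\mapsto v(t)-C_0t$ is nonincreasing, and
$$1+v^+(t)\le N,\qquad1+|v(t)|\le N+|v(T)|,\qquad\int_0^T\ve|R_x|\,dt\le\int_0^T\Pi\,dt\le N+|v(T)|.$$
The integral in (\ref{fl1}) is thus at most $\ve N(N+|v(T)|)$. This tends to zero, because $\ve v^2\le C_0$. The integral on the left of (\ref{fl2}) is at most $2\ve N^2+2\ve v^2(T)$. We conclude by using $v^2\le2R\le2K*w$.\endproof
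\vsk
The following lemma is the source of irreversibility. A short interval can grow only by using the energy located where the slope is positive. Energy located where the slope is negative, however large, plays no role.
\vsk
\n{\bf Lemma 3.} {\it Let $I(t)$ be the interval between two characteristics. For $0\le t_0\le t\le T$,}
\bel{irr}|I(t)|~\le~C\left(|I(t_0)|+\int_{I(t_0)\cap\{v>0\}}w(t_0,x)\,dx\right)+o(1).\eeq

\n{\bf Proof.} Choose a smooth nondecreasing function $\theta$, with $\theta(p)=0$ for $p\le0$ and $\theta(p)=1$ for $p\ge1$. Set $\Psi(p)\doteq\int_0^p\theta$ and $\Phi(p)\doteq2\int_0^p\Psi$. Since $\Psi$ is convex and $p\theta-\Psi=\int_0^pr\theta'(r)\,dr$, we have
\bel{PP}\big((p-1)^+\big)^2~\le~\Phi~\le~p\Psi~\le~(p^+)^2,\qquad\qquad p\theta-\Psi~\le~\theta.\eeq
We evaluate these functions at $p=v-M(t)$, where $M(t)\doteq C_0(t-t_0)\geq 0$, and define
$$\eta~\doteq~\Phi(p)+\theta(p)s^2.$$
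By Lemma~1, $Dp\le-\Pi\le0$. Using $\theta s=\ve\Psi_x$ and then (\ref{Rxx}), we obtain
\begin{align*}
D\eta~&=~(2\Psi+\theta's^2)Dp+2\theta s\,Ds~\le~-2\Psi\Pi-2\ve^2\Psi_xR_x+2\ve|sf_x|\\
&=~-\Psi(v^2+s^2)-2(\ve^2\Psi R_x)_x+2\ve|sf_x|\,.
\end{align*}
Where $p>0$ one has $v\ge p>0$. Therefore (\ref{PP}) yields
$$v\eta-\Psi(v^2+s^2)~=~v(\Phi-v\Psi)+(v\theta-\Psi)s^2~\le~(M+1)\theta s^2.$$
In addition, $v\le M+1+(p-1)^+\le M+2+\Phi$. Altogether,
$$(1+\eta)_t+\big(u(1+\eta)\big)_x~\le~(M+2)(1+\eta)-2(\ve^2\Psi R_x)_x+2\ve|sf_x|\,.$$
We integrate over $I(t)$ and apply Gronwall's lemma. Since $0\le\Psi\le v^+$, the boundary terms are $o(1)$ by (\ref{fl1}). At time $t_0$ we have $\eta\le w$, and $\eta=0$ where $v\le0$. This gives (\ref{irr}).\endproof
\vsk
The last two lemmas concern the limit equation. The first uses an argument of Dafermos \cite{D2}.
\vsk
\n{\bf Lemma 4.} {\it Let $u$ be continuous, with $\sup_t\|u(t)\|_{H^1}<\infty$. Assume that $u_t+uu_x=F$, where $F$ is bounded and, for a.e.~$t$, has one-sided limits in $x$. Then $u$ is Lipschitz continuous along every characteristic, and}
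$${d\over dt}u(t,x(t))~=~F(t,x(t)+)~=~F(t,x(t)-)\qquad\hbox{\it for a.e.~}t.$$

\n{\bf Proof.} For $r\ne0$, integrating the equation gives
$${d\over dt}\,{1\over r}\int_{x(t)}^{x(t)+r}u\,dx~=~{1\over r}\int_{x(t)}^{x(t)+r}F\,dx-{\big(u(t,x(t)+r)-u(t,x(t))\big)^2\over2r}\,.$$
The last term is bounded by the integral of $u_x^2$ between $x(t)$ and $x(t)+r$. We integrate in time, let $r\to0\pm$, and use dominated convergence.\endproof
\vsk
The second is essentially contained in \cite{BC2}. We give a short proof in our variables, using the same transversality argument.
\vsk
\n{\bf Lemma 5.} {\it The problem (\ref{CH})-(\ref{id}) has at most one dissipative solution, and the flow in Definition~2 is unique.}
\vsk
\n{\bf Proof.} {\bf 1.} By (\ref{J}) and a change of variables, the values of $P$ and $P_x$ at $(t,y(t,\xi))$ are
\bel{PQ}\begin{pmatrix}{\mathcal P}\\ {\mathcal Q}\end{pmatrix}(t,\xi)~=~{1\over2}\int\begin{pmatrix}1\\ {\rm sign}(\zeta-\xi)\end{pmatrix}e^{-|y(t,\xi)-y(t,\zeta)|}\,\big[(U^2a^2+2a_t^2)\chi\big](t,\zeta)\,d\zeta\,.\eeq
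By Lemma~4,
\bel{sys}y_t=U,\qquad\quad U_t=-{\mathcal Q},\qquad\quad a_{tt}={1\over2}(U^2-{\mathcal P})\,a.\eeq
Given two solutions with their flows, consider the locally Lipschitz function
$$\delta(t)~\doteq~\Big\||y-\tilde y|+|U-\tilde U|+g^{-1}\big(|a-\tilde a|+|a_t-\tilde a_t|\big)\Big\|_{\L^\infty(\R)}.$$
Assume $\delta=0$ on $[0,t_0]$. Call $\delta^*\le Ch$ its maximum on $[t_0,t_0+h]$. It suffices to show that $\delta^*=0$ for $h>0$ small.

{\bf 2.} During this time interval, $\chi=\tilde\chi$ outside the set
$$\Omega_h~\doteq~\big\{\zeta\,;~t_0<\min\{\tau(\zeta),\tilde\tau(\zeta)\}\le t_0+h\big\}.$$
On $\Omega_h$ we have $|a(t_0)|\le Chg$. For $h$ small, (\ref{ab}) then gives $g^2\le C(a_t^2\chi)(t_0)$. The right hand side is integrable, because $\int4a_t^2\chi\,d\zeta=\int u_x^2\,dx$. Since $\Omega_h$ decreases to the empty set, $\int_{\Omega_h}g^2\,d\zeta\to0$ as $h\to0$.

Let $\zeta\in\Omega_h$, say with $\tau\le\tilde\tau$. Then $\tilde a(\tau)\le\delta^*g$, while $a_t(\tau)\le-cg$ for some $c>0$ by (\ref{ab}). For $h$ small it follows that $\tilde a_t\le-cg/2$ on $[t_0,t_0+h]$. Hence
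$$\int_{t_0}^{t_0+h}|\chi-\tilde\chi|(t,\zeta)\,dt~\le~{2\delta^*\over c}\,.$$

{\bf 3.} The exponential in (\ref{PQ}) is at most $Ce^{-|\xi-\zeta|}$, and $\sup_\xi\int e^{-|\xi-\zeta|}g^2(\zeta)\,d\zeta<\infty$. Therefore, for every $\xi$,
$$\int_{t_0}^{t_0+h}\big(|{\mathcal P}-\tilde{\mathcal P}|+|{\mathcal Q}-\tilde{\mathcal Q}|\big)\,dt~\le~C\Big(h+\int_{\Omega_h}g^2\,d\zeta\Big)\delta^*.$$
By (\ref{sys}), $\delta^*$ itself satisfies a bound of the same form. For $h$ small this forces $\delta^*=0$. Thus $y=\tilde y$ and $U=\tilde U$. Since $y(t,\cdot)$ is onto, $u=\tilde u$.\endproof

\section{Proof of Theorem 1}

By Lemma~5, it is enough to show that every sequence $\ve\to0$ has a subsequence along which $u^\ve$ converges to a dissipative solution. We restore the superscripts, and call $y^\ve$ the flow of $u^\ve$.
\vsk
{\bf 1.} By Lemma~1, $u^\ve$ is bounded in $H^1$ and $u^\ve_t$ is bounded in $\L^2$, uniformly in time. Along a subsequence, $u^\ve\to u$ locally uniformly, while $P^\ve\rightharpoonup P^*$ and $f^\ve\rightharpoonup f$ weakly$^*$ in $\L^\infty([0,\infty[\,;H^1)$. From (\ref{Pe}) and (\ref{Duv}),
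\bel{lim}u_t+uu_x+P^*_x~=~0,\qquad\qquad f~=~u^2-P^*.\eeq
The relation between $P^*$ and $u$ will be found in step~5. Until then, $f$ denotes the function in (\ref{lim}). We can also assume that, for every rational $T$, the densities $w^\ve(T,\cdot)$ converge weakly to a finite measure $\mu_T$.

The maps $y^\ve$ are uniformly Lipschitz in $t$. By Lemma~3 with $t_0=0$ and by (\ref{wp}), a further subsequence converges locally uniformly to a map $y$. For every interval $I$ and all $t$ in a bounded set,
\bel{ac}|y(t,I)|~\le~C\int_Ig^2\,d\xi\,.\eeq
Hence $y$ is a flow of $u$. Define $a$ and $\tau$ by (\ref{a}).
\vsk
{\bf 2.} The function $U(t,\cdot)$ is the composition of an $H^1$ function with a monotone, locally absolutely continuous map. It is thus locally absolutely continuous, and $U_\xi$ is locally integrable in $(t,\xi)$. Set
\bel{Jdef}J(t,\xi)~\doteq~1+\int_0^tU_\xi(t',\xi)\,dt'.\eeq
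By Fubini's theorem, for each $t$ we have $y_\xi(t,\cdot)=J(t,\cdot)$ a.e. Consequently, a.e.~point $\bar\xi$ has the following properties.
\begin{itemize}
\item[{\bf (G)}] The map $t\mapsto J(t,\bar\xi)$ is continuous. For every rational $t$, the derivative $y_\xi(t,\bar\xi)$ exists and equals $J(t,\bar\xi)$. As an interval $I\ni\bar\xi$ shrinks to $\bar\xi$, one has $\int_I|u_0'-u_0'(\bar\xi)|^2d\xi=o(|I|)$.
\end{itemize}
Fix such a point, and write $J(t)$, $a(t)$, $\tau$ for the values at $\bar\xi$. Call $\sigma\in\,]0,\infty]$ the first zero of $J$.
\vsk
{\bf 3.} We claim that $\sigma=\tau$, and that $J=a^2$ on $[0,\tau[\,$. Fix a rational time $0<T<\min\{\sigma,\tau\}$.

Since $y_\xi(T,\bar\xi)>0$, the continuous map $y(T,\cdot)$ takes uncountably many values on each one-sided neighborhood of $\bar\xi$. We can thus find arbitrarily small intervals $I=[\xi_1,\xi_2]$, with $\xi_1<\bar\xi<\xi_2$, such that neither point $y(T,\xi_i)$ is an atom of $\mu_T$. Only these intervals will be considered. By (\ref{fl2}),
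\bel{nofl}\lim_{\ve\to0}\int_0^T\Big[\ve^2(1+|v^\ve|)|R^\ve_x|\Big](t,y^\ve(t,\xi_i))\,dt~=~0,\qquad i=1,2.\eeq

Put $\bar f^\ve(t)\doteq f^\ve(t,y^\ve(t,\bar\xi))$, and let $a^\ve$ solve (\ref{a}) at $\bar\xi$ with $\bar f^\ve$ in place of $f$. The functions $f^\ve$ are uniformly H\"older continuous in $x$. Hence $\bar f^\ve\rightharpoonup f(\cdot,y(\cdot,\bar\xi))$ weakly$^*$, and $a^\ve\to a$ in $C^1([0,T])$. For $\ve$ small, the functions $V^\ve\doteq2a^\ve_t/a^\ve$ are therefore uniformly bounded on $[0,T]$. They satisfy
$$\dot V^\ve=-{1\over2}(V^\ve)^2+\bar f^\ve,\qquad\qquad V^\ve(0)=u_0'(\bar\xi).$$
Following the relative energy method \cite{D1}, consider the density
$$z^\ve~\doteq~(v^\ve-V^\ve)^2+(s^\ve)^2~=~w^\ve-2V^\ve v^\ve+(V^\ve)^2.$$
Combining (\ref{bv}) and (\ref{bw}), and omitting superscripts in this one formula, we find
\bel{rel}z_t+(uz)_x~=~V\big(s^2-(v-V)^2\big)+2(v-V)(f-\bar f)+2\ve sf_x-2\big(\ve^2(v-V)R_x\big)_x\,.\eeq
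Let $L^\ve(t)$ be the length of the interval $y^\ve(t,I)$, and let $Z^\ve(t)$ be the integral of $z^\ve$ over it. On this interval, $|f^\ve-\bar f^\ve|^2\le C_0^2L^\ve$. Hence (\ref{rel}) implies
$$\dot Z^\ve~\le~(|V^\ve|+1)Z^\ve+C_0^2(L^\ve)^2+b^\ve(t),$$
where $\int_0^T|b^\ve|\,dt\to0$ by (\ref{nofl}). By Gronwall's lemma, together with (\ref{wp}), (\ref{ac}) and (G),
\bel{Z}\limsup_{\ve\to0}\,\sup_{t\le T}Z^\ve(t)~\le~C'\int_I|u_0'-u_0'(\bar\xi)|^2d\xi+C'\Big(\int_Ig^2d\xi\Big)^2~=~o(|I|).\eeq
Here $C'$ depends on $\bar\xi$ and $T$, but not on $I$. Next,
$$|\dot L^\ve-V^\ve L^\ve|~=~\Big|\int_{y^\ve(t,I)}(v^\ve-V^\ve)\,dx\Big|~\le~(L^\ve Z^\ve)^{1/2}.$$
Since $\exp\int_0^TV^\ve\,dt=a^\ve(T)^2$, letting $\ve\to0$ we obtain
\bel{len}|y(T,I)|~=~a^2(T)\,|I|+o(|I|).\eeq
Shrinking $I$ yields $J(T)=a^2(T)$. By continuity, $J=a^2$ up to the time $\min\{\sigma,\tau\}$. The two functions thus have the same first zero, and the claim is proved.
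\vsk
{\bf 4.} Assume $\tau<\infty$, and fix a rational time $t>\tau$. We show that $J(t)=0$.

Since $a_t(\tau)<0$, for every rational $T<\tau$ close to $\tau$ we have $V^\ve(T)<0$ when $\ve$ is small. At time $T$ this implies $w^\ve\le z^\ve$ on the set where $v^\ve>0$. Applying Lemma~3 with $t_0=T$ to the intervals of step~3, we get
$$L^\ve(t)~\le~C\big(L^\ve(T)+Z^\ve(T)\big)+o(1),$$
where $C$ depends on $t$ but not on $T$. Let $\ve\to0$, divide by $|I|$, and shrink $I$. By (\ref{Z}) and (\ref{len}),
$$0~\le~J(t)~\le~C\,a^2(T).$$
Letting $T\uparrow\tau$ gives $J(t)=0$. By continuity, $J$ vanishes on $[\tau,\infty[\,$. We have now proved (\ref{dis}), with $f$ as in (\ref{lim}).
\vsk
{\bf 5.} It remains to identify the pressure. By (\ref{J}), for every test function $\vp$,
\begin{align*}
{d\over dt}\int\vp\,u_x\,dx~=~{d\over dt}\int\vp(t,y)\,J_t\,d\xi~&=~\int\big[(\vp_t+u\vp_x)J_t+\vp J_{tt}\big]\,d\xi\\
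&=~\int\Big[(\vp_t+u\vp_x)u_x+\vp\Big({u_x^2\over2}+f\Big)\Big]dx\,.
\end{align*}
In other words, $(u_t+uu_x)_x=u_x^2/2+f$. Comparing with (\ref{lim}), we conclude that
$$P^*-P^*_{xx}~=~u^2+{u_x^2\over2}\,.$$
Since $P^*(t,\cdot)\in H^1$, for a.e.~$t$ this function is the convolution $P$ in (\ref{CH}). Hence $u$ solves (\ref{CH})-(\ref{id}) and $f=u^2-P$. By (\ref{dis}), this solution is dissipative.\endproof

\section{Proof of Theorem 2}

By Lemma~5, the convergence of $y^\ve$, $P^\ve$ and $f^\ve$ found in Section~4 holds for the whole family.
\vsk
{\bf 1.} Define $H(t,\xi)\doteq4a_t^2(\min\{t,\tau(\xi)\},\xi)$. By (\ref{a}) and (\ref{J}),
\bel{H}H(0,\xi)=u_0'(\xi)^2,\qquad\qquad H_t~=~2(fu_x)(t,y)\,J.\eeq
Where $t<\tau$ we have $H=u_x^2J$, while $y(t,\cdot)$ maps $\{\tau\le t\}$ into a null set. Hence $\nu_{(t)}$ is singular, and $\mu_{(t)}$ is the push-forward of $H(t,\xi)\,d\xi$. Differentiating $\int\vp(t,y)H\,d\xi$ in time gives (ii). Moreover,
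$${d\over dt}\Big(\int u^2\,dx+\int H\,d\xi\Big)~=~\int\big(-2uP_x+2(u^2-P)u_x\big)\,dx~=~0,$$
which yields the mass of $\nu_{(t)}$.
\vsk
{\bf 2.} Fix any $T\ge0$, and let $\mu$ be a weak limit point of $w^\ve(T,\cdot)$. Take an interval $I$ whose endpoints are not mapped by $y(T,\cdot)$ to atoms of $\mu$. We integrate (\ref{bw}) over the region $\{0\le t\le T,~x\in y^\ve(t,I)\}$. By (\ref{fl2}), the boundary fluxes tend to zero. To handle the term $f^\ve u_x^\ve$ we integrate by parts in $x$, and use the weak$^*$ convergence of $f^\ve$ and the local uniform convergence of $u^\ve$, $y^\ve$. By (\ref{H}) this gives
$$\mu(y(T,I))~=~\int_I(u_0')^2\,d\xi+\int_0^T\!\!\int_{y(t,I)}2fu_x\,dx\,dt~=~\int_IH(T,\xi)\,d\xi\,.$$
Thus $\mu$ and $\mu_{(T)}$ agree on all intervals with endpoints outside a countable set. This proves (i).
\vsk
{\bf 3.} The difference $R^\ve-(v^\ve)^2-(s^\ve)^2/2=\ve^2R^\ve_{xx}$ tends to zero in distributions. Since $P^\ve\rightharpoonup P$, the first equation in (\ref{Pe}) shows that
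$$(v^\ve)^2-(s^\ve)^2~\rightharpoonup~u_x^2$$
in the $t$-$x$ plane. Together with (i), this gives $(s^\ve)^2\,dx\,dt\rightharpoonup{1\over2}\nu_{(t)}\,dt$.

Finally, for each $t$ the integral of $(u^\ve)^2+w^\ve$ converges to $\|u_0\|_{H^1}^2$. By step~1, this is the mass of the weak limit. No energy escapes to infinity, and (\ref{equi}) follows by dominated convergence.\endproof

\section{Proof of Theorem 3}

{\bf 1.} The conserved energy $\sum_jc_j^\ve\|\partial_x^ju^\ve\|^2_{\L^2}=\int m_0A_\ve^{-1}m_0\,dx$ is at most $\|m_0\|_{\L^2}^2$. Hence $u^\ve$ is bounded in $H^1$. By (\ref{EPk}),
$$m^\ve(t,y^\ve(t,\xi))\,y^\ve_\xi(t,\xi)^2~=~m_0(\xi).$$
We may assume $m_0\not\equiv0$. Choose points $\xi_1<\dots<\xi_N$ which divide the line into $N+1$ intervals, on which $m_0$ is alternately nonnegative and nonpositive. In part (i) we take $N$ minimal, so that $m_0$ vanishes identically on none of them. Along a subsequence, the Lipschitz curves $y^\ve(\cdot,\xi_i)$ converge to curves $x_1(t)\le\dots\le x_N(t)$.

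If $u^\ve(t)\rightharpoonup u(t)$, then $m^\ve(t)\to u-u_{xx}$ in distributions. We thus obtain the following property.
\begin{itemize}
\item[{\bf (S)}] On each of the $N+1$ open, possibly empty, intervals determined by the points $x_i(t)$, the distribution $u-u_{xx}$ is a measure, having the sign of $m_0$ on the corresponding initial interval. In particular, $u(t,\cdot)$ is locally Lipschitz there.
\end{itemize}

{\bf 2.} To prove (i) we show that $u^c$ violates (S). By \cite{BC1}, the conservative solution is given by $u^c(t,y)=U$, where $y,U,a$ solve (\ref{PQ})-(\ref{sys}) with $\chi\equiv1$, and
$$y_\xi=a^2,\qquad\quad U_\xi=2aa_t,\qquad\quad{\mathcal P}_\xi={\mathcal Q}a^2.$$
The functions $U,{\mathcal P},{\mathcal Q}$ are continuous and $u_0$ is smooth. Hence $a,a_t$ are continuous. In turn $U,{\mathcal P}$, and then $a,a_t$, are continuously differentiable in $\xi$. We claim that
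\bel{mom}Ua^4-2(aa_{t\xi}-a_\xi a_t)~=~m_0(\xi).\eeq
Indeed, this holds at $t=0$, and the time derivative of the left hand side is
$$-{\mathcal Q}a^4+4Ua^3a_t-a^2(U^2-{\mathcal P})_\xi~=~0.$$
Where $a\ne0$, the function $u^c(t,\cdot)$ is $C^2$ near $y(t,\xi)$, with $u_x^c=2a_t/a$ and $u^c-u^c_{xx}=m_0/a^4$. Where $a=0$, we have $a_t\ne0$ and $2a_\xi a_t=m_0$.

Since $u^c$ is not locally Lipschitz, the set $B\doteq\{\tau<\infty\}$ is nonempty. By the implicit function theorem $B$ is open, and $\tau'=-m_0/(2a_t^2)$ on $B$. Suppose that $m_0$ vanished on $B$. Then $\tau$ would be constant on each component, whose finite endpoints would again belong to $B$. This would give $B=\R$ and $m_0\equiv0$. We can therefore choose $\xi^*\in B$ with $m_0(\xi^*)\ne0$, and we set $t^*\doteq\tau(\xi^*)$.

The zeros of $a(t^*,\cdot)$ in the set $\{m_0\ne0\}$ are simple, and $u^c_x(t^*,\cdot)$ is unbounded near $y(t^*,\xi^*)$. Choose points $\zeta_0<\dots<\zeta_N$, one in each initial interval, at which neither $m_0$ nor $a(t^*,\cdot)$ vanishes. At the points $y(t^*,\zeta_j)$, the function $u^c-u^c_{xx}$ has strictly alternating signs.

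Assume that (S) holds for $u^c(t^*)$. After a small perturbation, the points $y(t^*,\zeta_j)$ avoid the points $x_i(t^*)$. They must then lie one in each of the $N+1$ intervals, in order. But in the initial interval containing $\xi^*$, the point $\zeta_j$ can be chosen on either side of $\xi^*$. Hence $y(t^*,\xi^*)$ lies inside one of the intervals in (S), where $u^c(t^*,\cdot)$ is locally Lipschitz. This contradiction proves (i).
\vsk
{\bf 3.} We turn to (ii), where $N=1$. For $\vp\in C_c^\infty(\R)$, by (\ref{EPk}) and the Leibniz rule,
\begin{align}
{d\over dt}\int u^\ve A_\ve\vp\,dx~&=~\sum_{j=0}^kc^\ve_j\int\partial_x^j(u^\ve\vp_x-u^\ve_x\vp)\,\partial_x^ju^\ve\,dx\nonumber\\
&=~\sum_{j=0}^k\Big({3\over2}-j\Big)c_j^\ve\int\vp_x(\partial_x^ju^\ve)^2dx+\int\vp_{xx}u^\ve u^\ve_x\,dx+o(1).\label{weak}
\end{align}
Here we used that $c_j^\ve\|\partial_x^lu^\ve\|_{\L^2}\|\partial_x^ju^\ve\|_{\L^2}\to0$ for $j\ge2$ and $l<j$, by interpolation. The right hand side of (\ref{weak}) is bounded. Together with the $H^1$ bound, this gives a subsequence for which $u^\ve\to u$ locally uniformly. In particular, $x_1(\cdot)$ is a characteristic of $u$. Passing to the limit in (\ref{weak}), we find
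$$(1-\partial_x^2)(u_t+uu_x)+\Big(u^2+{u_x^2\over2}+d\Big)_x~=~0,$$
where the measure $d$ is a weak limit point of
$${1\over2}(u_x^\ve-u_x)^2+\sum_{j\ge2}\Big({3\over2}-j\Big)c_j^\ve(\partial_x^ju^\ve)^2.$$

Fix $t$, and let $\vp\ge0$ be supported away from $x_1(t)$. Near each point of this support the functions $m^\ve$ have a fixed sign and converge in distributions. They are thus locally bounded as measures, and $\int\vp u^\ve m^\ve\,dx\to\langle u-u_{xx},\vp u\rangle$. Integrating by parts as above, we obtain
$$\int\vp\Big[(u^\ve_x-u_x)^2+\sum_{j\ge2}c_j^\ve(\partial_x^ju^\ve)^2\Big]dx~\to~0.$$
Hence $d=\alpha(t)\,\delta_{x_1(t)}\,dt$ for a bounded function $\alpha$. It follows that $F\doteq u_t+uu_x$ is bounded and has a jump of size $\alpha(t)$ across the characteristic $x_1(\cdot)$. By Lemma~4, $\alpha=0$. Therefore $u$ solves (\ref{CH})-(\ref{id}).
\vsk
{\bf 4.} By (S), $u_{xx}\le C$ for $x<x_1(t)$ and $u_{xx}\ge-C$ for $x>x_1(t)$. Compare $u_x(t,x)$ with its average over $[x-1,x]$ in the first case, and over $[x,x+1]$ in the second. This gives $u_x\le C$ almost everywhere. Forward characteristics are thus unique, and define a flow $y$ which is Lipschitz in $\xi$.

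Define $J$ by (\ref{Jdef}). By Lemma~4, $U(t,\xi)=u_0(\xi)-\int_0^tP_x(t',y(t',\xi))\,dt'$. We differentiate in $\xi$ and use $-P_{xx}=u_x^2/2+f$. For a.e.~$\xi$, the map $J(\cdot,\xi)$ then has an absolutely continuous derivative, with $J_t(0,\xi)=u_0'(\xi)$ and
$$J_t~=~u_xJ,\qquad\qquad J_{tt}~=~\Big({u_x^2\over2}+f\Big)J.$$
As long as $J>0$, the function $\sqrt J$ solves (\ref{a}). Once $J$ has vanished it remains zero, because $J_t\le CJ$. Hence (\ref{dis}) holds, and $u$ is dissipative. By Lemma~5, the whole family $u^\ve$ converges to $u$.\endproof

\end{document}
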